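\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SM}{\mathcal S(M)}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
\Large\bf Semicontinuity of Automorphism Groups of Strongly Pseudoconvex Domains: Conjugation with Sharp Differentiability
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} The automorphism group of a small $C^2$ perturbation of a $C^2$ strongly pseudoconvex domain is conjugated into the original group by a $C^{1,1/2}$ diffeomorphism of the closures. If the original group is compact, uniform $C^{1,1}$ and Levi form bounds suffice. The exponent $1/2$ is optimal, and the result fails in the $C^{1,\alpha}$ topology for every $\alpha<1$. The proof rests on a uniform $C^{1,1/2}$ extension theorem for biholomorphic maps. For groups with finite center and boundaries without analytic discs, we also prove subgroup semicontinuity in the $C^1$ topology.
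\end{quote}

\section{Introduction}

A light stroke of a file robs a cube of its symmetries, while no light filing turns a pebble into a cube. For bounded domains in $\C^n$, the corresponding expectation is that the automorphism group of a domain $\Omega$ close to $\Omega_0$ should fit inside that of $\Omega_0$. This can be meant in two ways. One may ask only that $\Aut(\Omega)$ be isomorphic to a subgroup of $\Aut(\Omega_0)$. Or one may ask for a diffeomorphism of the domains, preferably of their closures, which carries the one action into the other.

Greene and Krantz proved both statements for strongly pseudoconvex domains in the $C^\infty$ topology \cite{GK82}, and the first in the $C^2$ topology \cite{GK85}. Greene, Kim, Krantz and Seo obtained a conjugating diffeomorphism of class $C^3$ when the boundaries and the topology are $C^{4,\alpha}$ and $\Omega_0$ is not biholomorphic to the ball \cite[Theorem 5.2 of the arXiv version]{GKKS}. They left open whether conjugation is possible in the $C^2$ case.

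We shall show that it is. For every $C^2$ strongly pseudoconvex $\Omega_0$, the ball included, and every $\Omega$ in a $C^2$ neighborhood, there is a conjugating diffeomorphism of class $C^{3/2}=C^{1,1/2}$ on the closure and $C^\infty$ inside (Theorem \ref{main}). When $\Aut(\Omega_0)$ is compact, it is enough that the domains satisfy fixed $C^{1,1}$ and Levi form bounds and be close in the Hausdorff distance. Smoother boundaries then give a smoother conjugation, with a loss of half a derivative (Theorem \ref{c11}). The examples of Section 6 show that this loss cannot be reduced. They also show that in the $C^{1,\alpha}$ topology, $\alpha<1$, even a bi-Lipschitz conjugation may fail to exist.

The main difficulty is the boundary regularity of the automorphisms. Fefferman's theorem \cite{Fe} was extended to $C^m$ boundaries, $m>2$, by Lempert \cite{Le} and by Pinchuk and Khasanov \cite{PK}, and Khurumov \cite{Kh} found the sharp class $C^{m-1/2}$; see also \cite{Co,PSS}. For $m=2$, the best proved result known to us is Sukhov's \cite{Su}, which gives H\"older continuity with every exponent less than $1$. Sukhov reports that Khurumov announced the case $m=2$ of his theorem, but that no detailed proof seems to be available. Theorem \ref{ext} proves this case for biholomorphic maps. It needs only $C^{1,1}$ boundaries, and its bound is uniform in the domains.

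The argument runs as follows. If a biholomorphic map is $\alpha$-H\"older, the Schwarz formula on a disc tangent to the boundary shows that its complex normal component behaves like a function of class $C^{2\alpha}$. Positivity of the Levi form transfers this to the other components at the cost of half a derivative. The step $\alpha\mapsto 2\alpha-\frac12$ gains nothing at the classical exponent $\frac12$ of Henkin and Pinchuk. But the estimate is quadratic, and scaling supplies the small constant needed to start it.

For isomorphism to a subgroup one can go lower still. Krantz \cite{Kr} gave a counterexample with Lipschitz boundaries and asked about the $C^1$ topology. Greene and Kim \cite{GKi} treated convex domains in the $C^1$ topology, and domains of finite type in $\C^2$ in the $C^\infty$ topology. Theorem \ref{c1} gives $C^1$ semicontinuity in all dimensions, with no pseudoconvexity assumed, provided that $\partial\Omega_0$ contains no analytic disc and that $\Aut(\Omega_0)$ is compact with finite center. We have not been able to decide whether the conditions on discs and on the center are necessary.

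Throughout, $n\ge2$, $z=(z_1,z')$, and $\partial\rho(z)v=\sum\rho_{z_k}(z)v_k$. For noninteger $s$, $C^s$ is the usual H\"older class. Integrals over compact groups use normalized Haar measure.

\section{Normal Families and Semicontinuity in the $C^1$ Topology}

\begin{definition}
Domains $\Omega_j$ contained in a fixed ball \emph{converge to $\Omega_0$ in $C^1$} if they have defining functions on $\C^n$ converging in $C^1_{\rm loc}$ to a defining function of $\Omega_0$. The other $C^s$ topologies are defined likewise. The groups $G_j=\Aut(\Omega_j)$ \emph{converge normally} to $G_0=\Aut(\Omega_0)$ if every sequence $g_j\in G_j$, with $j$ running through any infinite set, has a subsequence converging locally uniformly on $\Omega_0$ to an element of $G_0$.
\end{definition}

Under normal convergence the orbits $G_jp$ of a point $p\in\Omega_0$ lie, for large $j$, in one compact subset of $\Omega_0$. These $G_j$ are therefore compact Lie groups, by H.~Cartan's theorem. The next lemma is a form of \cite[Proposition 2.1]{GKKS}. We prove it by the method of Grove, Karcher and Ruh \cite{GKR}.

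\begin{lemma}\label{hom}
Suppose that $\Omega_j\to\Omega_0$ in $C^1$, that $G_0$ is compact, and that $G_j\to G_0$ normally. For large $j$ there are continuous injective homomorphisms $\theta_j:G_j\to G_0$ such that $\theta_j(g_j)\to g$ whenever $g_j\to g$ along a subsequence.
\end{lemma}

\begin{proof}
By Cartan's uniqueness theorem, $g\mapsto(g(p),Dg(p))$ embeds the compact manifold $G_0$ in a Euclidean space. The image is a retract of a neighborhood, and for large $j$ this neighborhood contains the corresponding jets of all elements of $G_j$. Retracting gives continuous maps $\theta:G_j\to G_0$ with the stated convergence property. Realize $G_0$ as a group of unitary matrices. By normal convergence, the defect $\eta=\sup|\theta(gh)-\theta(g)\theta(h)|$ tends to $0$ as $j\to\infty$.

Put $b(g,h)=\theta(gh)\theta(h)^{-1}$ and $a(g)=\int b(g,h)\,dh$. Then $a(g)$ is an average of points of $G_0$ within $\eta$ of $\theta(g)$, so it lies within $C\eta^2$ of $G_0$. Since $b(g_1g_2,h)=b(g_1,g_2h)b(g_2,h)$,
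\[
a(g_1g_2)-a(g_1)a(g_2)=\int\big(b(g_1,g_2h)-a(g_1)\big)\big(b(g_2,h)-a(g_2)\big)\,dh=O(\eta^2).
\]
The nearest point projection of $a$ to $G_0$ is thus within $2\eta$ of $\theta$ and has defect at most $C\eta^2$, with $C$ depending only on $G_0$. Iterating, we obtain a continuous homomorphism $\theta_j$ within $O(\eta)$ of $\theta$.

The elements of $K_j=\ker\theta_j$ tend to the identity, uniformly on compact sets. So, for large $j$, the $K_j$-invariant map $\int_{K_j}g\,dg$ is injective on a fixed ball. Each $g\in K_j$ is then the identity on a smaller ball, and hence everywhere.
\end{proof}

\begin{theorem}\label{c1}
Let $\Omega_0$ be a bounded domain whose boundary is $C^1$ and contains no nonconstant analytic disc. Suppose that $\Aut(\Omega_0)$ is compact with finite center. If $\Omega_j\to\Omega_0$ in $C^1$, then $\Aut(\Omega_j)$ is isomorphic to a closed subgroup of $\Aut(\Omega_0)$ for all large $j$.
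\end{theorem}

This applies, for instance, to every domain of finite type with finite automorphism group. Translations of a scaled limit domain are a familiar source of one-parameter groups \cite{BP,Fr,GKi}. Here no scaled limit need exist, so we take limits of vector fields instead, somewhat as in \cite{FMP}.

\begin{proof}
By Lemma \ref{hom} it suffices to prove normal convergence. We use the following remark twice. Let $\psi$ be a locally uniform limit on $\Omega_0$ of injective holomorphic maps into $\Omega_j$. If $\det D\psi\not\equiv0$, then $\psi$ is open by Hurwitz's theorem, so it maps into the interior $\Omega_0$ of $\ov\Omega_0$.

Let $f_j\in G_j$. Passing to a subsequence, assume $f_j\to f$ and $f_j^{-1}\to\hat f$. If $f(x)\in\Omega_0$ for some $x$, then $\hat f\circ f={\rm id}$ near $x$, and the remark shows that $f$ and $\hat f$ are mutually inverse automorphisms. Otherwise $f$ is a constant $q\in\partial\Omega_0$. We exclude this case in three steps.

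\smallskip\noindent{\bf Step 1.} \emph{A limit vector field.}
Let $\nu$ be the inner normal at $q$ and put $X_j=(Df_j)^{-1}\nu$. Call a sequence of holomorphic vector fields on the $\Omega_j$ \emph{admissible} if, for each compact $K\subset\Omega_0$ and all large $j$, the trajectories starting in $K$ exist for $0\le t\le1$. If $0<t_j\to0$ and $|\vartheta|<\pi/2$, then $t_je^{i\vartheta}X_j$ is admissible. Indeed, its flow is $f_j^{-1}(f_j+tt_je^{i\vartheta}\nu)$, and for large $j$ the defining functions decrease in the direction $e^{i\vartheta}\nu$ on a fixed neighborhood of $q$.

Fix a closed ball $B\subset\Omega_0$. Since $Df_j\to0$, we have $\max_B|X_j|\to\infty$. We claim that the fields $Y_j=X_j/\max_B|X_j|$ are locally uniformly bounded. If not, $\max_K|Y_j|\to\infty$ along a subsequence, for some compact $K$. The admissible fields $Z_j=Y_j/\max_K|Y_j|$ tend to $0$ on $B$. Their flows $\psi_{j,t}$ therefore tend to the identity on a smaller ball, and by Vitali's theorem on all compact sets, uniformly in $t\in[0,1]$. But
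\[
\psi_{j,1}(x)-x=\Big(\int_0^1D\psi_{j,t}(x)\,dt\Big)Z_j(x),
\]
so $Z_j\to0$ uniformly on $K$, which is absurd. Thus a subsequence of $Y_j$ converges to a holomorphic field $Y\not\equiv0$ on $\Omega_0$.

\smallskip\noindent{\bf Step 2.} \emph{Completeness.}
A limit $Z$ of an admissible sequence is forward complete. To see this, note that for $t$ in some interval $[0,t_0]$ the time-$t$ maps converge, near a given point, to the local flow of $Z$. By Vitali's theorem they converge on $\Omega_0$ to maps $\psi_t$ depending continuously on $t$. By the remark, $\psi_t(\Omega_0)\subset\Omega_0$. The identity $\psi_t={\rm id}+\int_0^tZ\circ\psi_\tau\,d\tau$ holds near the given point, hence everywhere. So all trajectories exist for time $t_0$, and thus for all positive time.

It follows that $e^{i\vartheta}Y$ is forward complete for $|\vartheta|<\pi/2$. The same argument, with all domains equal to $\Omega_0$, gives the cases $\vartheta=\pm\pi/2$. Hence $iY$ belongs to the Lie algebra of $G_0$.

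\smallskip\noindent{\bf Step 3.} \emph{Averaging.}
The field $\int_{G_0}g_*(iY)\,dg$ generates a central one-parameter subgroup, so it vanishes. Let $\mathcal K$ be the Bergman kernel of $\Omega_0$ on the diagonal, and set
\[
\mu(V)=\sum_k\partial V_k/\partial z_k+(\partial\log\mathcal K)V .
\]
This is complex linear in $V$, and $\mu(g_*V)=\mu(V)\circ g^{-1}$ for $g\in G_0$. An injective holomorphic self-map $\psi$ satisfies $(\mathcal K\circ\psi)|\det D\psi|^2\le\mathcal K$. Hence $\re\mu(V)\le0$ for forward complete $V$, and $\mu(Y)$ is real and nonpositive. Its average over $G_0$ vanishes, so $\mu(Y)\equiv0$. Applying $\ov\partial$ gives $\sum_k(\log\mathcal K)_{z_k\bar z_l}Y_k=0$ for all $l$. The Bergman metric is positive definite, so $Y\equiv0$, a contradiction.
\end{proof}

\section{Kobayashi Metric and Scaling with $C^{1,1}$ Stability}

\begin{definition}
For $M\ge1$, let $\SM$ be the family of domains $\Omega=\{\rho<0\}\subset\{|z|<M\}$, where $\rho\in C^1(\C^n)$ and
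\begin{itemize}
\item[(a)] $|\nabla\rho|\le M$, and $\nabla\rho$ has Lipschitz constant at most $M$;
\item[(b)] $|\rho|+|\nabla\rho|\ge1/M$;
\item[(c)] $\rho-|z|^2/M$ is plurisubharmonic on $\Omega$.
\end{itemize}
\end{definition}

Every bounded $C^2$ strongly pseudoconvex domain has a $C^2$ neighborhood contained in one $\SM$. If $\Omega_j,\Omega_0\in\SM$ and $\ov\Omega_j\to\ov\Omega_0$ in the Hausdorff distance, then, by the Arzel\`a--Ascoli theorem and (b), a subsequence of the $\rho_j$ converges in $C^1_{\rm loc}$ to a defining function of $\Omega_0$ satisfying (a)--(c). When the defining functions converge in this way we say that $\Omega_j\to\Omega_0$ \emph{in $\SM$}.

In this section and the next, positive constants $c,C$ and the relation $\asymp$ depend only on $n$, $M$ and the number $\kappa$ introduced below. Write $\delta=-\rho$. By (a),
\begin{equation}\label{taylor}
|\rho(z+v)-\rho(z)-2\re\partial\rho(z)v|\le M|v|^2/2 .
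\end{equation}
By (a) and (b), $\delta$ is comparable on $\Omega$ to the boundary distance, and there are interior tangent balls of a fixed radius. The gradient flow shows that $\{\delta\ge t\}$ is connected for $0<t\le1/(2M)$. Covering this set by small balls, we can join any two of its points in $\{\delta\ge t/2\}$ by a path of length at most $C(t)$. Integration along gradient lines gives the usual Hardy--Littlewood estimates, for finite sums and with constants depending also on the exponents:
\begin{align}
|\nabla u|\le\sum A_i\delta^{\beta_i-1},\ 0<\beta_i\le1
&\ \Longrightarrow\ |u(x)-u(y)|\le C\sum A_i|x-y|^{\beta_i},\label{HL1}\\
|\nabla u|\le\sum A_i\delta^{-\beta_i-1},\ \beta_i>0
&\ \Longrightarrow\ |u|\le C\sum A_i\delta^{-\beta_i}+\sup_{\delta\ge1/(2M)}|u|.\label{HL2}
\end{align}
Set
\[
\|v\|_z=\frac{|v|}{\sqrt{\delta(z)}}+\frac{|\partial\rho(z)v|}{\delta(z)} .
\]
The next two lemmas are classical for a fixed smooth domain \cite{Gr,PSS}. We need them uniformly on $\SM$.

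\begin{lemma}\label{kob}
There is $c_0>0$ such that $\|v\|_z\le c_0$ implies $\delta(z)/2\le\delta(z+v)\le2\delta(z)$. The Kobayashi metric of $\Omega$ is comparable to $\|v\|_z$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{taylor}, and it gives the upper bound for the metric. Let $g$ be a holomorphic map of the unit disc into $\Omega$ with $g(0)=z$. Since $\rho\circ g-|g-z|^2/M$ is subharmonic, the mean of $|g-z|^2$ on each circle about $0$ is at most $M\delta(z)$. Thus $|g-z|\le C\sqrt{\delta(z)}$ on the disc of radius $1/2$, and there \eqref{taylor} gives $\re\partial\rho(z)(g-z)\le C\delta(z)$. The Cauchy and Borel--Carath\'eodory inequalities yield $\|g'(0)\|_z\le C$.
\end{proof}

In particular, biholomorphic maps between domains of $\SM$ are uniformly bi-Lipschitz for these norms. We call such a map $f:\Omega\to\tilde\Omega$ \emph{$\kappa$-interior} if $\delta(p)\ge\kappa$ and $\tilde\delta(f(p))\ge\kappa$ for some $p$. Here $\kappa>0$, and tildes refer to the target.

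\begin{lemma}\label{hopf}
If $f$ is $\kappa$-interior, then $\tilde\delta\circ f\asymp\delta$ and $|Df|\le C\delta^{-1/2}$.
\end{lemma}

\begin{proof}
Lemma \ref{kob} gives $|\nabla\log(\tilde\delta\circ f)|\le C/\delta$. Integrating from $p$, we get $\tilde\delta\circ f\ge c(t)$ on $\{\delta\ge t\}$. The Hopf lemma, applied on the interior tangent balls to the negative subharmonic function $\tilde\rho\circ f$, now gives $\tilde\delta\circ f\ge c\delta$. The same holds for $f^{-1}$. Finally, $|Df(z)v|\le C\sqrt{\delta(z)}\,\|v\|_z\le C|v|/\sqrt{\delta(z)}$.
\end{proof}

We now apply Pinchuk's scaling method. Let $z_j\in\Omega_j\in\SM$ with $d_j=\delta_j(z_j)\to0$. Put $a_j=|\nabla\rho_j(z_j)|\asymp1$, choose a unitary map $U_j$ with $U_je_1=-\nabla\rho_j(z_j)/a_j$, and set
\[
A_j(w)=z_j+U_j\big(d_jw_1/a_j,\sqrt{d_j}\,w'\big),\qquad r_j=d_j^{-1}\rho_j\circ A_j .
\]
Then $r_j(0)=-1$ and $dr_j(0)=-d\re w_1$. By (a), the gradients of the $r_j$ are uniformly Lipschitz, and $\partial r_j/\partial w_1$ varies by $O(\sqrt{d_j})$ on bounded sets. So a subsequence converges in $C^1_{\rm loc}$ to a function $r=\varphi(w')-\re w_1$. Each compact subset of $D=\{r<0\}$ lies eventually in $A_j^{-1}\Omega_j$, and the pulled-back norms converge locally uniformly on $D$ to
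\[
N(w,v)=\frac{|v'|}{\sqrt{|r(w)|}}+\frac{|\partial r(w)v|}{|r(w)|}.
\]
The metric $N$ is complete, since along a path of bounded length one bounds in turn $\log|r|$, $w'$ and $w_1$. Applying Lemma \ref{kob} to relatively compact discs in $D$ shows that the Kobayashi metric of $D$ is at least $cN$. So $D$ is hyperbolic. It is invariant under the translations $w\mapsto w+ite_1$, $t\in\R$.

\begin{lemma}\label{limit}
Let each of $D_j\to D$ and $\tilde D_j\to\tilde D$ be either such a scaled sequence or a convergent sequence in $\SM$. Let $F_j:D_j\to\tilde D_j$ be biholomorphic, and suppose that $F_j(p)$ stays in a compact subset of $\tilde D$ for some $p\in D$. Then a subsequence converges to a biholomorphic map $D\to\tilde D$, which is bi-Lipschitz for the limit norms.
\end{lemma}

\begin{proof}
The norms converge locally uniformly to complete metrics. Hence, for large $j$, paths of bounded length issuing from a compact subset of the limit domain stay in a fixed compact subset. The uniformly Lipschitz maps $F_j$ and $F_j^{-1}$ therefore send compact sets into fixed compact sets. Montel's theorem gives mutually inverse limits.
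\end{proof}

The first consequence is obtained as in \cite{GKi}.

\begin{proposition}\label{normal}
If $\Omega_j\to\Omega_0$ in $\SM$ and $\Aut(\Omega_0)$ is compact, then $\Aut(\Omega_j)\to\Aut(\Omega_0)$ normally.
\end{proposition}

\begin{proof}
Let $f_j\in\Aut(\Omega_j)$ and $p\in\Omega_0$. If $f_j(p)$ approached the boundary along a subsequence, we could scale at these points and apply Lemma \ref{limit} to $A_j^{-1}\circ f_j$. Then $\Omega_0$ would be biholomorphic to $D$, whose group is noncompact because of the translations. So $f_j(p)$ stays in a compact set, and Lemma \ref{limit} applies to $f_j$.
\end{proof}

For the second consequence, compare the use of scaling in \cite{PK}. Our limit domains need not be biholomorphic to the ball, so their automorphisms are not known explicitly.

\begin{proposition}\label{small}
For each $\epsilon>0$ there is $C_\epsilon=C(\epsilon,n,M,\kappa)\ge1$ such that every $\kappa$-interior map satisfies
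\[
|f(x)-f(y)|\le\epsilon|x-y|^{1/2}+C_\epsilon|x-y| .
\]
\end{proposition}

\begin{proof}
By \eqref{HL1} and Lemma \ref{hopf}, it suffices to show that $\sqrt\delta\,|Df|\to0$ as $\delta\to0$, uniformly in $f$ and the domains. Suppose instead that $\sqrt{d_j}\,|Df_j(z_j)|$ is bounded away from $0$, where $d_j=\delta_j(z_j)\to0$. Scale at $z_j$ and at $f_j(z_j)$. The two scales are comparable, and a subsequence of $F_j=\tilde A_j^{-1}\circ f_j\circ A_j$ converges to a biholomorphic map $F=(F_1,F'):D\to\tilde D$ with $|\tilde r\circ F|\asymp|r|$. The chain rule gives
\[
\sqrt{d_j}\,|Df_j(z_j)|\le C\big|\partial F_j'/\partial w_1(0)\big|+C\sqrt{d_j}.
\]
We shall reach a contradiction by proving that $\partial F'/\partial w_1=0$.

On a hyperbolic domain the complete holomorphic vector fields form a finite-dimensional real vector space $\mathfrak g$ with $\mathfrak g\cap i\mathfrak g=0$ \cite[Section 5.4]{Ko}. Let $\mathfrak h$ be the space of complete fields $V$ on $\tilde D$ for which the norm
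\[
\sup_{\tilde D}|\tilde r|\,\tilde N(V)=\sup_{\tilde D}\big(\sqrt{|\tilde r|}\,|V'|+|\partial\tilde r\,V|\big)
\]
is finite. It contains $F_*(ie_1)$, since $|r|N(ie_1)=1/2$. The translations by $ite_1$ act on $\mathfrak h$ as a one-parameter group of isometries.

If this action were nontrivial, its exponents would include a pair $\pm i\lambda$ with $\lambda>0$. There would be a nonzero field $Z\in\mathfrak h\oplus i\mathfrak h$ with $Z(w+ite_1)=e^{i\lambda t}Z(w)$. By analytic continuation, $Z(w+se_1)=e^{\lambda s}Z(w)$ for $s>0$. As $\partial\tilde r$ does not depend on $w_1$, this is incompatible with the finiteness of the norm of $Z$.

So every $V\in\mathfrak h$ is independent of $w_1$, and letting $\re w_1\to\infty$ gives $V'=0$. For $V=F_*(ie_1)$ this is the required identity.
\end{proof}

\section{Stable $C^{3/2}$-Extension of Biholomorphic Maps}

\begin{theorem}[Uniform extension]\label{ext}
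Every biholomorphic map $f:\Omega\to\tilde\Omega$ between domains of $\SM$ extends to a $C^{3/2}$ diffeomorphism of the closures. If $f$ is $\kappa$-interior, then
\[
\|f\|_{C^{3/2}(\ov\Omega)}\le C(n,M,\kappa).
\]
\end{theorem}

\subsection{A Quadratic Estimate}

We first show that a holomorphic vector field is controlled by its complex normal component.

\begin{lemma}\label{levi}
Let $W$ be a nonincreasing function on $(0,\infty)$ with $W(t)\ge1/t$ and $W(t/2)\le8W(t)$. Let $\Omega\in\SM$, and let $V:\Omega\to\C^n$ be holomorphic with
\[
|V|\le B\delta^{-3},\qquad|\partial\rho\,V|\le BW(\delta).
\]
Then $|V|\le CB\,\delta^{-1/2}W(\delta)$, with $C$ independent of $W$.
\end{lemma}

\begin{proof}
We may take $B=1$. Put $g=\partial\rho\,V$. Fix $z$ with $d=\delta(z)\le t_1$, where $t_1$ is a small constant. Use unitary coordinates $w$ centered at $z$ in which $\partial\rho(z)$ is a multiple of $dw_1$, and let
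\[
Q=\{(0,w'):|w'|\le c_0\sqrt d\}.
\]
On $Q$ we have $d/2\le\delta\le2d$, $|\rho_{w_1}|\ge c$, and $|\rho_{w_k}|\le C\sqrt d$ for $k\ge2$. Hence $|V_1|\le C(|g|+\sqrt d\,|V'|)$ there.

The restrictions of the $\rho_{w_k}$ to $Q$ are Lipschitz, and the Levi form of $\rho|_Q$ is at least $1/M$ almost everywhere on $Q$. So, if $t_1$ is small, almost everywhere on $Q$
\[
\re\sum_{l\ge2}\ov V_l\,\frac{\partial g}{\partial\bar w_l}
\ge\frac{|V'|^2}{M}-C|V_1||V'|\ge\frac{|V'|^2}{2M}-C|g||V| .
\]
Multiply by a standard cutoff $\chi$, supported in $\frac34Q$ and equal to $1$ on $\frac12Q$, and integrate by parts. Cauchy's estimate gives $|\nabla_{w'}(\chi V)|\le Cd^{-1/2}\max_Q|V|$. The sub-mean value inequality for $|V'|^2$, together with $|V_1(z)|\le C|g(z)|$, then gives
\[
|V(z)|^2\le Cd^{-1/2}\max_Q|g|\,\max_Q|V| .
\]
For $\Phi=\delta^{1/2}|V|/W(\delta)$ this implies $\Phi(z)^2\le C_1\max_Q\Phi$. We also know that $\Phi\le\delta^{-3/2}$ everywhere.

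Suppose that $\Phi(x_0)>\max(4C_1,t_1^{-3/2})$. Then $\delta(x_0)<t_1$, so there is a point $x_1$ with $\Phi(x_1)\ge4\Phi(x_0)$ and $\delta(x_1)\ge\delta(x_0)/2$. Repeating this gives $4^k\Phi(x_0)\le2^{3k/2}\delta(x_0)^{-3/2}$ for every $k$, which is impossible.
\end{proof}

\begin{proposition}\label{quad}
Let $\omega$ be nondecreasing on $(0,\infty)$, with $\omega(t)/t$ nonincreasing and at least $1$. If $f$ is $\kappa$-interior and $|f(x)-f(y)|\le\omega(|x-y|)$, then
\[
|D^3f|\le C\,\omega(\delta)^2\,\delta^{-7/2},
\]
with $C$ independent of $\omega$.
\end{proposition}

\begin{proof}
By Lemma \ref{hopf} and \eqref{HL1}, $f$ is continuous on $\ov\Omega$ and maps boundary to boundary. The function $W(t)=\omega(t)^2/t^3$ satisfies the hypotheses of Lemma \ref{levi}. We claim that
\begin{equation}\label{normalpart}
|\partial\tilde\rho(f(z))\,D^3f(z)(v,v,v)|\le CW(\delta(z))\qquad(|v|=1).
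\end{equation}
By Cauchy's estimates we may assume $\delta(z)$ small. The expression inside the absolute value is a cubic form in $v$, so it suffices to treat unit vectors with $|\partial\rho(z)v|\ge\frac12|\partial\rho(z)|$.

Let $b$ be a point of $\partial\Omega\cap(z+\C v)$ nearest to $z$. By \eqref{taylor}, $t=|z-b|\asymp\delta(z)$. Multiply $v$ by a unimodular constant so that $z=b+tv$. The function $\rho(b+\zeta v)$ is negative for $|\zeta-t|<t$ and vanishes at $0$. Hence $\partial\rho(b)v$ is real and nonpositive. By (a) and the choice of $v$, it is at most $-c$.

On the disc $|\zeta-R|\le R$ we have $|\zeta|^2\le2R\re\zeta$, with equality on its boundary circle $\Gamma$. For a small constant $R$, \eqref{taylor} therefore shows that $b+\zeta v\in\Omega$ for all $\zeta\ne0$ in this disc, and that $\delta(b+\zeta v)\le C|\zeta|^2$ on $\Gamma$. Consider the holomorphic function
\[
h(\zeta)=2\,\partial\tilde\rho(f(b))\big(f(b+\zeta v)-f(b)\big).
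\]
By \eqref{taylor} for $\tilde\rho$ and Lemma \ref{hopf}, on $\Gamma$ we have
\[
|\re h(\zeta)|\le\tilde\delta(f(b+\zeta v))+M\omega(|\zeta|)^2\le C\omega(|\zeta|)^2 .
\]
We may assume $t\le R$. Then $|\zeta-t|\ge(|\zeta|+t)/3$ on $\Gamma$. Differentiating the Schwarz formula and using $\omega(s)\le(1+s/t)\omega(t)$, we get
\[
|h'''(t)|\le C\int_0^\infty\frac{\omega(s)^2}{(s+t)^4}\,ds\le CW(t).
\]
This is \eqref{normalpart} with $\partial\tilde\rho(f(b))$ in place of $\partial\tilde\rho(f(z))$. These covectors differ by at most $M\omega(t)$, and $|D^3f(z)|\le C\omega(t)/t^3$ by Cauchy's estimate. So \eqref{normalpart} follows.

Since $\tilde\delta\circ f\asymp\delta$, Lemma \ref{levi} now applies on $\tilde\Omega$ to $V=(\partial^\gamma f)\circ f^{-1}$ for each multi-index with $|\gamma|=3$. This proves the proposition.
\end{proof}

\subsection{Proof of the Uniform Extension Theorem}

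Every $f$ is $\kappa$-interior for some $\kappa$. For $0<\tau\le1$, let $L$ be the least constant such that
\[
|f(x)-f(y)|\le L\,(t^{7/8}+\tau t^{1/2}),\qquad t=|x-y| .
\]
It is finite because $f$ is $\frac12$-H\"older. For nonnegative numbers, $u\le a+b$ implies $u^2\le2ua+b^2$. So Proposition \ref{small} gives
\[
|f(x)-f(y)|^2\le2\epsilon L\,(t^{11/8}+\tau t)+C_\epsilon^2t^2 .
\]
Take the right side as $\omega(t)^2$ in Proposition \ref{quad}. This gives
\[
|D^3f|\le(C\epsilon L+C_\epsilon')\,\big(\delta^{7/8-3}+\tau\delta^{1/2-3}\big).
\]
Applying \eqref{HL2} twice and then \eqref{HL1}, we find $L\le C_2\epsilon L+C_\epsilon''$. Here $C_2$ is independent of $\epsilon$, and neither constant depends on $\tau$. Choose $\epsilon=1/(2C_2)$ and let $\tau\to0$. It follows that $f$ is uniformly $\frac78$-H\"older.

Now Proposition \ref{quad} with $\omega(t)=Ct^{7/8}+t$ gives $|D^3f|\le C\delta^{-7/4}$. Hence $|D^2f|\le C\delta^{-3/4}$, so $Df$ is bounded and $f$ is Lipschitz. A last application, with $\omega(t)=Ct$, gives $|D^3f|\le C\delta^{-3/2}$. Hence $|D^2f|\le C\delta^{-1/2}$, and $Df$ is uniformly $\frac12$-H\"older. The same applies to $f^{-1}$. \qed

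\section{Conjugation up to the Boundary}

We begin with a result in which pseudoconvexity plays no part. The method is to average an equivariant embedding of Mostow--Palais type; compare \cite{Pa,GKa} for closed manifolds. We embed in a half-space, which avoids the loss of derivatives caused by doubling in \cite{GKKS}.

\begin{theorem}\label{conj}
In the situation of Lemma \ref{hom}, let $s\ge3/2$ be a noninteger. Suppose that, for each $j\ge0$, $\partial\Omega_j$ is $C^s$ and $G_j$ is bounded in $C^s(\ov\Omega_j)$. Suppose also that the $C^{3/2}$ bounds are uniform in $j$. Then for large $j$ there is a $C^s$ diffeomorphism $F_j:\ov\Omega_j\to\ov\Omega_0$, of class $C^\infty$ on $\Omega_j$, with $F_j\circ g=\theta_j(g)\circ F_j$ for all $g\in G_j$.
\end{theorem}

\begin{proof}
Call a map \emph{regular} if it is $C^s$ up to the boundary and $C^\infty$ inside. Write $u_j\Rightarrow u$ if $(u_j,Du_j)(x_j)\to(u,Du)(x)$ whenever $x_j\in\ov\Omega_j$ tends to $x$ along a subsequence. By the uniform $C^{3/2}$ bound, locally uniform convergence of automorphisms $g_j\to g$ implies $g_j\Rightarrow g$.

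Let $\sigma_j$ solve $\Delta\sigma_j=-1$ in $\Omega_j$ with zero boundary values. Schauder theory and the boundary point lemma hold for $C^{1,\alpha}$ boundaries. They show that $\sigma_j$ is regular and positive inside, with nonzero gradient on the boundary.

\smallskip\noindent{\bf Step 1.} \emph{An equivariant embedding.}
The function $e=\int_{G_0}\sigma_0\circ g\,dg$ is invariant and shares these properties of $\sigma_0$. By the Peter--Weyl theorem there is a real representative function $k$ on $G_0$ for which $u=\int k(g)\,g\,dg$ is so close to the identity in $C^1(\ov\Omega_0)$ that it is an embedding. The real components of the maps $u\circ h$, $h\in G_0$, span a finite-dimensional invariant space. Let $\phi_1,\dots,\phi_N$ be an orthonormal basis for an invariant inner product on it. Then
\[
E=(\phi_1,\dots,\phi_N,e):\ov\Omega_0\to H=\R^N\times[0,\infty)
\]
is a regular embedding. It satisfies $E\circ g=R(g)E$, where $R$ is an orthogonal representation fixing the last basis vector $\mathbf n$.

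\smallskip\noindent{\bf Step 2.} \emph{An equivariant retraction.}
Let $T_x$ be the image of $DE(x)$. We choose a continuous equivariant family of complements to $T_x$, contained in $\mathbf n^\perp$ for $x$ near the boundary. Near the boundary $de\ne0$, and we take the orthogonal complement of $T_x\cap\mathbf n^\perp$ in $\mathbf n^\perp$. Elsewhere we take $T_x^\perp$. The corresponding projections onto $T_x$ are patched by a cutoff function of $e$.

Let $P_x$ be the orthogonal projection whose kernel is this complement. Approximate $E(x)\mapsto P_x$ by a smooth symmetric matrix function near $E(\ov\Omega_0)$, using a fine partition of unity. Average it over $G_0$, and take the spectral projection for the eigenvalues near $1$. The result is a smooth equivariant field $P(y)$ of orthogonal projections of rank $2n$. Each $P(E(x))$ is injective on $T_x$, and $P(y)\mathbf n=\mathbf n$ when $y_{N+1}$ is small.

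Extend $E$ across the boundary in class $C^s$. By the implicit function theorem, for $y\in H$ near $E(\ov\Omega_0)$ the equation
\[
P(y)\big(E(x)-y\big)=0
\]
has exactly one solution $x=\pi(y)$ with $E(x)$ near $y$. For small $y_{N+1}$ the equation forces $e(x)=y_{N+1}$. Hence $\pi(y)\in\ov\Omega_0$, and $\pi(y)\in\partial\Omega_0$ exactly when $y_{N+1}=0$. The map $\pi$ is regular. By uniqueness it is equivariant and $\pi\circ E={\rm id}$.

\smallskip\noindent{\bf Step 3.} \emph{Averaging.}
There are regular maps $\hat E_j\Rightarrow E$ on $\ov\Omega_j$ whose last component vanishes on $\partial\Omega_j$. For the first $N$ components, mollify an extension of $E$.

For the last component we use this fact: if $\sigma$ is a $C^1$ defining function, the products $a\sigma$ with $a\in C^\infty(\C^n)$ are dense among the $C^1$ functions $u$ on the closure that vanish on the boundary. Indeed, choose $a$ so that $\nabla(u-a\sigma)$ is small on the boundary. Then $u-a\sigma$ can be cut off near the boundary with small $C^1$ error, and what remains is $\sigma$ times a compactly supported $C^1$ function. Now approximate $e$ by $a\rho_0$, note that $a\rho_j\Rightarrow a\rho_0$, and approximate $a\rho_j$ by smooth multiples of $\sigma_j$. A diagonal choice gives $\hat E_j$.

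The map
\[
E_j=\int_{G_j}R(\theta_j(g))^{-1}\,\hat E_j\circ g\;dg
\]
is regular and satisfies $E_j\circ h=R(\theta_j(h))E_j$. If $g_j\to g$, the integrand at $g_j$ tends to $R(g)^{-1}E\circ g=E$ in the sense $\Rightarrow$. By normal convergence, $E_j\Rightarrow E$. The last component of $E_j$ vanishes on $\partial\Omega_j$ and tends to $e$ in this sense, so it is positive on $\Omega_j$ for large $j$.

Thus $F_j=\pi\circ E_j$ is regular and equivariant, sends interior to interior and boundary to boundary, and satisfies $F_j\Rightarrow{\rm id}$. Inner and Euclidean distances are uniformly comparable in the $\Omega_j$, so the Lipschitz constant of $F_j-{\rm id}$ tends to $0$. Hence $F_j$ is an embedding for large $j$. The set $F_j(\Omega_j)$ is open and closed in $\Omega_0$, so $F_j$ is onto.
\end{proof}

We return to strongly pseudoconvex domains.

\begin{theorem}\label{c11}
Let $\Omega_0\in\SM$ have compact automorphism group. For every $\Omega\in\SM$ with $\ov\Omega$ sufficiently close to $\ov\Omega_0$ in the Hausdorff distance, there is a $C^{3/2}$ diffeomorphism $F:\ov\Omega\to\ov\Omega_0$, of class $C^\infty$ on $\Omega$, such that
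\[
F\circ\Aut(\Omega)\circ F^{-1}\subset\Aut(\Omega_0).
\]
If $m>2$, $2m$ is not an integer, and both boundaries are $C^m$, then the same statement holds with $F$ of class $C^{m-1/2}$.
\end{theorem}

\begin{proof}
Otherwise there are counterexamples $\Omega_j\to\Omega_0$ in $\SM$. Their groups converge normally by Proposition \ref{normal}. In particular, for large $j$ all their elements are $\kappa$-interior with one $\kappa$. Theorems \ref{ext} and \ref{conj}, with $s=3/2$, give a contradiction.

For the last assertion put $s=m-\frac12$. Khurumov's theorem \cite{Kh} states that, for such $m$, biholomorphic maps between bounded strongly pseudoconvex domains with $C^m$ boundaries are $C^s$ up to the boundary. So the closed sets $\{g:\|g\|_{C^s}\le k\}$ cover the compact group $G_j$. By Baire's theorem one of them has interior, and finitely many of its translates cover $G_j$. Thus $G_j$ is bounded in $C^s$, and Theorem \ref{conj} applies again.
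\end{proof}

\begin{theorem}\label{main}
Let $\Omega_0$ be any bounded strongly pseudoconvex domain with $C^2$ boundary. Then every $\Omega$ in some $C^2$ neighborhood of $\Omega_0$ admits a $C^{3/2}$ diffeomorphism $F:\ov\Omega\to\ov\Omega_0$, of class $C^\infty$ on $\Omega$, with $F\circ\Aut(\Omega)\circ F^{-1}\subset\Aut(\Omega_0)$.
\end{theorem}

\begin{proof}
By the theorem of Wong and Rosay \cite{Wo,Ro}, a bounded $C^2$ strongly pseudoconvex domain has compact automorphism group unless it is biholomorphic to the ball $\mathbb B$. In view of Theorem \ref{c11}, we may assume that there is a biholomorphic map $\phi:\Omega_0\to\mathbb B$.

By Theorem \ref{ext}, the holomorphic field $\phi^*(-z)$ is continuous on $\ov\Omega_0$ and points strictly inward. On such a domain, holomorphic functions continuous up to the boundary are uniform limits of functions holomorphic near the closure (the Henkin--Kerzman--Lieb theorem; see \cite{HL}). So some field $Z_0$, holomorphic near $\ov\Omega_0$, points strictly inward along $\partial\Omega$ for all $\Omega$ near $\Omega_0$.

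If $\Omega$ is also biholomorphic to $\mathbb B$, take $F$ biholomorphic and use Theorem \ref{ext}. Otherwise $G=\Aut(\Omega)$ is compact, and $Z=\int_Gg^*Z_0\,dg$ is invariant, holomorphic, continuous on $\ov\Omega$ and strictly inward. Carry out Steps 1 and 2 above for $\Omega$, with $s=3/2$. For small $t>0$, the set $X=\{e\ge t\}$ is the closure of a smoothly bounded invariant domain, and $Z$ points strictly inward along $\partial X$. By the argument that ends Step 3, $x\mapsto\pi(E(x)-t\mathbf n)$ is a regular equivariant diffeomorphism $X\to\ov\Omega$.

The time-one map of $Z$ sends $X$ into its interior. By the Earle--Hamilton theorem \cite{EH}, its iterates converge uniformly to its unique fixed point $p$. Hence $Z(p)=0$, $G$ fixes $p$, and the eigenvalues of $A=DZ(p)$ have negative real parts. Take holomorphic coordinates centered at $p$ in which $G$ acts unitarily. The Hermitian form $q(v)=\int_0^\infty|e^{\tau A}v|^2d\tau$ is $G$-invariant, and its derivative along $Z$ is $-|v|^2+O(|v|^3)$. So $Z$ points strictly into a small invariant ellipsoid $X_0=\{q\le\epsilon\}$.

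Each trajectory from $\partial X$ crosses $\partial X_0$ exactly once, and these trajectories fill $X\setminus\{p\}$. Thus $X$ is $X_0$ with an equivariant collar attached, and sliding along the trajectories gives an equivariant $C^\infty$ diffeomorphism $X\to X_0$. A linear map takes $X_0$ to $\ov{\mathbb B}$ and conjugates $G$ into $U(n)$. Composing with $\phi^{-1}$ finishes the proof.
\end{proof}

\section{Sharpness of the Differentiability}

Let $\Omega_0=\{|z|^2+|z'|^4<1\}$. This domain is smooth and strongly convex. It is circular but not an ellipsoid, so by Cartan's linearity theorem it is not biholomorphic to the ball.

\begin{proposition}
{\rm(i)} For each real $m\ge2$ there are domains $\Omega$ arbitrarily $C^m$-close to $\Omega_0$ such that no $C^s$ diffeomorphism of the closures with $s>m-\frac12$ conjugates $\Aut(\Omega)$ into $\Aut(\Omega_0)$.

{\rm(ii)} For each $0<\alpha<1$ there are pseudoconvex domains $\Omega$ arbitrarily $C^{1,\alpha}$-close to $\Omega_0$ for which no bi-Lipschitz homeomorphism does so.
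\end{proposition}

\begin{proof}
The automorphisms of $\Omega_0$ are smooth up to the boundary \cite{Fe}. It therefore suffices to find $\Omega$ with one automorphism that is not $C^s$, respectively not Lipschitz. We use shears, of the kind that show Khurumov's theorem to be sharp.

For an integer $k\ge1$ and $\eta>0$, put
\[
\Theta(z')=(1+|z'|^2)\,\frac{|z'|^{2k}}{(|z'|^2+\eta)^{k-1}},\qquad
U=\{|z_1|^2+\Theta(z')<1\}.
\]
The domain $U$ is smooth and convex, and it equals $\Omega_0$ if $k=1$. The fraction is homogeneous of degree $2$ in $(z',\sqrt\eta)$, so its second derivatives are bounded independently of $\eta$. Hence $U\to\Omega_0$ in $C^{1,\alpha}$ as $\eta\to0$.

In case (i) take $k=1$. In case (ii) put $m=1+\alpha$, take $k$ with $\alpha+\frac1{2k}<1$, and fix a small $\eta$. In both cases set
\[
\gamma=m-1+\frac1{2k},\qquad\zeta=1-z_1,\qquad h=\frac{\zeta^\gamma}{\log(10/\zeta)} .
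\]
Let $\Omega$ be the image of $U$ under $z\mapsto z+\epsilon he_2$, where $0<\epsilon\le1$. It is pseudoconvex.

On $U$ both $|z'|$ and $|h|$ are $O(|\zeta|^{1/(2k)})$. So all points $z+\tau he_2$ with $z\in U$ and $0\le\tau\le1$ lie in a set $S=\{|z_1|<1,\ |z'|^{2k}\le C|\zeta|\}$. Let $0\le\beta\le1$ be a product of smooth cutoff functions of $\arg\zeta$, $|\zeta|$ and $|z'|^{2k}/|\zeta|$. Choose it equal to $1$ on $S$ and supported where $|\arg\zeta|\le3\pi/4$, $|\zeta|\le3$ and $|z'|^{2k}\le2C|\zeta|$. Then
\[
\Omega=\{|z_1|^2+\Theta(z'-\epsilon\beta he_2)<1\}.
\]

On the support of $\beta$, for every $l\ge0$, we have $|D^l(\beta h)|=o(|\zeta|^{\gamma-l})$ as $\zeta\to0$. Since $\nabla\Theta$ vanishes to order $2k-1$ at $0$, the chain rule also gives there
\[
\big|D^l\big[\nabla\Theta(z'-\tau\beta he_2)\big]\big|\le C_l|\zeta|^{1-1/(2k)-l}\qquad(0\le\tau\le1).
\]
Integrating in $\tau$ from $0$ to $\epsilon$, we get
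\[
\big|D^l\big[\Theta(z'-\epsilon\beta he_2)-\Theta(z')\big]\big|\le\epsilon\cdot o(|\zeta|^{m-l}).
\]
So the difference of the defining functions is of class $C^m$ on $\C^n$, with norm $O(\epsilon)$. Thus $\Omega\to U$ in $C^m$ as $\epsilon\to0$.

The reflection $z_2\mapsto-z_2$ of $U$ becomes the automorphism
\[
z\mapsto(z_1,\,2\epsilon h-z_2,\,z_3,\dots,z_n)
\]
of $\Omega$. The points $(1-t,0)$ lie in $\Omega$ for small $t>0$, because $2k\gamma>1$. Along them the second component is $2\epsilon t^\gamma/\log(10/t)$, which is not $C^s$ at $t=0$ for any $s>\gamma$. In case (i) $\gamma=m-\frac12$, and in case (ii) $\gamma<1$.
\end{proof}

The domains in (ii) are only weakly pseudoconvex at some points. We make no claim about $C^{1,\alpha}$ perturbations that retain condition (c).

\end{document}
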